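\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\M}{\textup M}
\newcommand{\bg}{\overline{\textup g}}
\newcommand{\bK}{\overline{\textup K}}
\newcommand{\bS}{\overline{\textup S}}
\newcommand{\bG}{\overline{\textup G}}
\newcommand{\bJ}{\overline{\textup J}}
\newcommand{\Ric}{\overline{\textup{Ric}}}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\E}{E_{\textup{ADM}}}
\newcommand{\Ao}{\mathring A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Volume preserving spacetime mean curvature flow]{A short proof of convergence for the volume preserving spacetime mean curvature flow}
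\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tenan proved that, in an asymptotically flat initial data set with positive ADM-energy, the volume preserving spacetime mean curvature flow deforms large, round, well-centered CMC-surfaces into surfaces of constant spacetime mean curvature. We give a short proof under the same hypotheses. We describe the surfaces by their Euclidean support function, so that roundness is preserved by a linear Schauder estimate on the unit sphere. The only curvature integral we evolve is the $L^2$ norm of the speed, whose decay follows from the Gauss equation and a Bochner identity.
\end{abstract}
\maketitle

\section{Introduction}

An initial data set for the Einstein equations is a smooth complete Riemannian 3-manifold $(\M,\bg)$ carrying a smooth symmetric 2-tensor $\bK$. Its energy and momentum densities are given by the constraint equations
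\begin{equation}\label{constraints}
2\overline\mu=\bS-|\bK|^2+(\tr_{\bg}\bK)^2,\qquad \bJ=\overline{\operatorname{div}}\,\bK-d(\tr_{\bg}\bK),
\end{equation}
where $\bS$ is the scalar curvature. We work in the following class.

\begin{dfn}\label{defaf}
Let $\delta\in(0,\frac12]$. The data set is \emph{$C^2_{\frac12+\delta}$-asymptotically flat} if the complement of a compact set has a chart $x$ onto $\{|x|>1\}\subset\R^3$ in which, for some $\overline c>0$,
\[
|\bg_{ij}-\delta_{ij}|+|x||\partial\bg_{ij}|+|x|^2|\partial^2\bg_{ij}|\le\overline c|x|^{-\frac12-\delta},\qquad
|\bK_{ij}|+|x||\partial\bK_{ij}|\le\overline c|x|^{-\frac32-\delta}.
\]
It is \emph{constrained} if moreover $|\overline\mu|+|\bJ|\le\overline c|x|^{-3-\delta}$.
\end{dfn}

Huisken and Yau \cite{HY} used the volume preserving mean curvature flow to foliate asymptotically Schwarzschild ends by constant mean curvature (CMC) spheres, and read off a center of mass from the leaves. Elliptic methods then extended the foliation to weaker asymptotics \cite{Metzger,Huang,Nerz,EK}, and Sinestrari and Tenan \cite{ST} studied the flow under the decay above. To take $\bK$ into account, Cederbaum and Sakovich \cite{CS} replaced the mean curvature $H$ by $\sqrt{H^2-P^2}$, where $P$ is the trace of $\bK$ along the surface. They obtained a foliation by surfaces of constant spacetime mean curvature.

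Tenan \cite{Tenan} reached such surfaces by a flow. For a fixed $q\ge2$, the \emph{volume preserving spacetime mean curvature flow} is
\begin{equation}\label{flow}
\partial_tF=-(\HH-\hbar)\nu,\qquad \HH=(H^q-|P|^q)^{1/q},\qquad \hbar=\fint_{\Sigma_t}\HH\,d\mu,
\end{equation}
where $\nu$ is the outer unit normal of $\Sigma_t=F_t(\Sigma)$. For related flows in lightcones and in hyperboloidal data sets, see \cite{KW,Tenan2}.

The proof in \cite{Tenan} constructs an invariant class of round surfaces by evolving five integrals: the $L^4$ norm of the traceless second fundamental form $\Ao$, and the $L^2$ and $L^4$ norms of $\HH-\hbar$ and of $\nabla\HH$. It relies on the estimates for nearly umbilical surfaces in \cite{DM,Perez,Nerz}, on the eigenfunction analysis of \cite{Nerz,CS}, on the computations of \cite{ST}, and on a fully nonlinear regularity theorem \cite{Andrews}. Our proof uses none of these results. It has three steps.
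\begin{enumerate}[label=(\roman*)]
\item We write the Euclidean support function as $r+z\cdot\theta+w$, where $r+z\cdot\theta$ is the support function of a sphere. The remainder $w$ solves a perturbed heat equation with a spectral gap. It therefore stays small as long as the radius $r$ and the center $z$ have not moved far.
\item While $w$ is small, the stability operator is a nonnegative operator plus $6\E\sigma^{-3}$, up to controlled errors. Here $\sigma$ is the area radius. Hence the speed decays exponentially in $L^2$.
\item Integrating the speed in time shows that $r$ and $z$ never move far.
\end{enumerate}

By a \emph{surface} we mean, as in \cite{Tenan}, a closed connected two-sided surface immersed in the domain of the chart. We write $\vec z_\Sigma=\fint_\Sigma x\,d\mu$ and $r_\Sigma=\min_\Sigma|x|$. The result to be proved is \cite[Theorem 1.3]{Tenan}.

\begin{thm}\label{main}
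Let $(\M,\bg,\bK)$ be a constrained $C^2_{\frac12+\delta}$-asymptotically flat initial data set with $\E>0$, and let $q\ge2$, $C_0>0$. There is $\sigma_0=\sigma_0(C_0,\overline c,\delta,q,\E)$ with the following property. Let $\Sigma$ be a CMC-surface with $\sigma:=\sqrt{|\Sigma|/4\pi}>\sigma_0$ and
\begin{equation}\label{hyp}
\|\Ao\|_{L^4(\Sigma)}\le C_0\sigma^{-1-\delta},\qquad|\vec z_\Sigma|\le C_0\sigma^{1-\delta},\qquad\frac{\sigma}{r_\Sigma}\le1+C_0^{-1}.
\end{equation}
Then the solution of \eqref{flow} starting from $\Sigma$ exists for all $t\ge0$. It converges exponentially fast to a surface $\Sigma_\infty$ on which $H^q=|P|^q+\hbar_\infty^q$ for a constant $\hbar_\infty>0$. Moreover,
\begin{equation}\label{rate}
\|\HH-\hbar\|_{L^2(\Sigma_t)}\le C(\overline c,\delta,q)\,\sigma^{-\frac q2-q\delta}\,e^{-5\E t/\sigma^3}.
\end{equation}
\end{thm}

The maps $F_t$ converge in every $C^k$ if $q$ is an even integer. For other $q$ the speed is not a smooth function of $P$, and we prove convergence of the support functions in $C^4$ and of $F_t$ in $C^2$. The dependence of $\sigma_0$ on $\E$ is not displayed in the statement in \cite{Tenan}, but it is present in the proof \cite[Section 4.3]{Tenan}. Proposition \ref{example} shows that it cannot be removed.

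Several of the ideas come from earlier work. The support function is a classical tool for Euclidean flows \cite{Tso,Urbas}. Splitting off the family of spheres and treating the rest by linear theory is the method of Escher and Simonett \cite{ES}; see also \cite{AF,Hartley}, and \cite{EK} for an elliptic counterpart in asymptotically flat spaces. Controlling the drift by the decay of the speed follows \cite{HY,ST,Tenan}. In Section \ref{spectral} we rewrite the stability operator as Christodoulou and Yau do \cite{CY}, and we condense the Bochner argument of \cite{Nerz,CS} into one identity that needs no comparison of eigenfunctions. The main new observation is that step (i) is uniform in $\sigma$ under the $C^2$ decay of Definition \ref{defaf}, and can replace the other four integral estimates.

\section{Preliminaries and notations}

\subsection{Definitions and basic properties}
Let $\bG=\Ric-\frac12\bS\,\bg$ be the Einstein tensor. We use the same expression for the energy as \cite{Tenan}, which agrees with the usual one by \cite{MT}:
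\begin{equation}\label{adm}
\E=-\lim_{R\to\infty}\frac R{8\pi}\int_{\{|x|=R\}}\bG(\nu,\nu)\,d\mu .
\end{equation}

\emph{From now on we rescale so that the initial surface has area $4\pi$.} That is, we replace $x,\bg,\bK,t$ by $\sigma^{-1}x,\sigma^{-2}\bg,\sigma^{-1}\bK,\sigma^{-2}t$, which preserves \eqref{flow}. Put
\[
\eps=\sigma^{-\frac12-\delta},\qquad\omega=\sigma^{-1-\delta},\qquad m=\E\,\sigma^{-1}.
\]
The rescaled data set has energy $m$. By Definition \ref{defaf} and \eqref{constraints}, it satisfies
\begin{equation}\label{decay}
\begin{gathered}
|\bg_{ij}-\delta_{ij}|+|x|\big(|\partial\bg|+|\bK|\big)+|x|^2\big(|\partial^2\bg|+|\partial\bK|\big)\le C\eps|x|^{-\frac12-\delta},\\
|\bS|\le C\omega|x|^{-3-\delta}.
\end{gathered}
\end{equation}
Errors of order $\eps^2$ or $\omega$ are negligible compared with the energy, because
\begin{equation}\label{scales}
\eps^q\le\eps^2\le\omega=\frac{\sigma^{-\delta}}{\E}\,m .
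\end{equation}
Unless stated otherwise, the constants $C$ and those implicit in $O(\cdot)$ depend only on $\overline c,\delta,q$. We always assume that $\sigma$ is large in terms of the parameters listed in Theorem \ref{main}.

We denote by $g_0,D,\Delta_0$ the metric, connection and Laplacian of the unit sphere $\Sp$, and set $|f|_k=\|f\|_{C^{k,1/4}(\Sp)}$. Let $\Pi$ be the $L^2$-orthogonal projection onto the complement of $\operatorname{span}\{1,\theta_1,\theta_2,\theta_3\}$, where $\theta_i$ are the coordinate functions. The eigenvalues of $-\Delta_0$ are $0,2,6,\dots$, so elliptic Schauder theory gives
\begin{equation}\label{gap}
|w|_2\le C|(\Delta_0+2)w|_0,\qquad\int_{\Sp}w(\Delta_0+2)w\le-4\int_{\Sp}w^2\qquad\text{if }w=\Pi w .
\end{equation}

Apart from textbook facts, we use three general results.

\begin{enumerate}[label=(\Alph*)]
\item \emph{Local graphs} (\cite{Langer}; see \cite[Lemma 2.2, Theorem 2.6]{Breuning}). Suppose that the second fundamental form of a closed immersed surface in Euclidean $\R^3$ has $L^4$ norm at most $N$. Then around each point the surface is the graph of a function $f$ over a disc of radius $\rho(N)>0$ in the tangent plane, with $|\partial f|\le1$ and $\|\partial^2f\|_{L^4}\le CN$.

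\item \emph{Linear Schauder estimate} (\cite{Brandt}, \cite[Section 5.1]{Lunardi}). Let $0<\gamma<1$. Let $v$ be a classical solution, bounded in $C^{2,\gamma}(\Sp)$, of a uniformly parabolic equation $\partial_tv=a^{ij}D_iD_jv+b^iD_iv+cv+f$ on $\Sp\times[0,T]$. Assume that $f$ and the coefficients are continuous and bounded in $C^{0,\gamma}(\Sp)$. Then
\[
\sup_t\|v\|_{C^{2,\gamma}}\le C\Big(\|v(0)\|_{C^{2,\gamma}}+\sup_t\|f\|_{C^{0,\gamma}}+\sup_t\|v\|_{L^2}\Big),
\]
where $C$ depends on $\gamma$, the parabolicity and the coefficient bounds, but not on $T$. (This is the usual estimate on time intervals of bounded length, with $\sup|v|$ replaced by the $L^2$ norm through interpolation.)

\item \emph{Short time existence} (a special case of \cite[Theorem 8.4.1]{Lunardi}). Let $h^k$ be the closure of $C^\infty(\Sp)$ in the norm $|\cdot|_k$, let $\mathcal O\subset h^2$ be open, and let $\mathcal G:\mathcal O\to h^0$ be of class $C^1$. Suppose that each differential of $\mathcal G$ is the sum of an operator $a^{ij}D_iD_j+b^iD_i+c$, with coefficients in $h^0$ and $(a^{ij})>0$, and of a bounded operator $C^2\to h^0$. Then $\partial_ts=\mathcal G(s)$, $s(0)\in\mathcal O$, has a unique solution in $C([0,\tau];\mathcal O)\cap C^1([0,\tau];h^0)$, with $\tau>0$ locally uniform in $s(0)$.
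\end{enumerate}

\subsection{Surfaces in initial data sets}
Let $g,A,\nabla,\Delta$ be the induced metric, second fundamental form, connection and Laplacian of a surface $\Sigma$. A superscript $e$ marks Euclidean quantities, and $\theta$ is the Euclidean unit normal. If $d$ is the Euclidean signed distance from a piece of $\Sigma$, then $\nu=\overline\nabla d/|\overline\nabla d|$ and $A=\overline\nabla{}^2d/|\overline\nabla d|$ on $T\Sigma$. With $\lambda:=(\bg^{ij}\theta_i\theta_j)^{1/2}$, this gives
\begin{equation}\label{compare}
\nu^i=\lambda^{-1}\bg^{ij}\theta_j,\qquad A=\lambda^{-1}\big(A^e-\theta_k\overline\Gamma{}^k\big)\big|_{T\Sigma},\qquad P=\tr_{\bg}\bK-\bK(\nu,\nu).
\end{equation}
The Gauss curvature $\KK$ of $g$ satisfies
\begin{equation}\label{gauss}
\KK=\tfrac14H^2-\tfrac12|\Ao|^2-\bG(\nu,\nu).
\end{equation}
We write $u:=\HH-\hbar$ for the speed, so that $\int_\Sigma u\,d\mu=0$.

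\subsection{Round surfaces}
If a function $s$ on $\Sp$ satisfies $\mathfrak r:=D^2s+sg_0>0$, it is the support function of a strictly convex surface $\Sigma[s]\subset\R^3$. This surface is parametrized by $X(\theta)=s\theta+Ds$. Its Euclidean normal at $X(\theta)$ is $\theta$, and on $\theta^\perp$ we have $dX=\mathfrak r$ and $A^e=\mathfrak r^{-1}$. We use $X$ to identify functions on $\Sigma[s]$ and on $\Sp$, and we always decompose
\[
s=r+z\cdot\theta+w,\qquad r\in\R,\quad z\in\R^3,\quad w=\Pi s .
\]
The advantage of this parametrization is that $\mathfrak r=rg_0+D^2w+wg_0$ does not involve $z$.

\begin{dfn}
Fix a small $\eta>0$. We call $s$ \emph{admissible} if $|s-1|_2<\eta$. We call $\Sigma[s]$ \emph{$B$-round} if $s$ is admissible and $|w|_2\le B\eps$.
\end{dfn}

For admissible $s$ we have $|r-1|+|z|+|w|_2\le C\eta$. We take $\eta$ so small that $|r-1|\le\frac1{100}$, $\frac12g_0\le\mathfrak r\le2g_0$ and $\frac12\le s\le|X|\le2$. We shall also need $C\eta\le\frac12$ for two constants $C$ that do not depend on $\eta$, in Lemma \ref{initial} and Proposition \ref{round}. This fixes $\eta$ independently of $\sigma$. Since $X$ is uniformly bi-Lipschitz, the Poincar\'e and Sobolev inequalities of $\Sp$ carry over to $\Sigma[s]$:
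\begin{equation}\label{sobolev}
\Big\|v-\fint v\Big\|_{L^1}\le C\|\nabla v\|_{L^1},\qquad\|v\|_{L^4}\le C\|v\|_{H^1}.
\end{equation}

\begin{lem}\label{expansion}
If $s$ is admissible, then $\HH$ is well defined on $\Sigma[s]$, and
\begin{gather}
|\lambda-1|_0+\|P\|_{C^1}\le C\eps,\qquad|\HH-H|_0\le C\eps^q,\label{small}\\
\Big|H-\frac2r+(\Delta_0+2)w\Big|_0\le C\big(\eta|w|_2+\eps\big).\label{linear}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{decay}, the compositions of $\bg_{ij}-\delta_{ij}$, $\overline\Gamma$ and $\bK$ with $X$ are $O(\eps)$ in $C^1(\Sp)$. So \eqref{compare} gives the bounds on $\lambda$ and $P$, and also $|H-H^e|_0\le C\eps$. In particular $\frac12\le H\le5$ and $|H|_0\le C$. As a function of $(H,P)$, the difference $\HH-H$ and its $H$-derivative are $O(|P|^q)$, and its $P$-derivative is $O(|P|^{q-1})$. This proves \eqref{small}. Finally, in the norm $|\cdot|_0$,
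\[
H^e=\tr\big(rg_0+D^2w+wg_0\big)^{-1}=\frac2r-\frac1{r^2}(\Delta_0+2)w+O(|w|_2^2),
\]
and \eqref{linear} follows because $|r-1|+|w|_2\le C\eta$.
\end{proof}

\begin{lem}\label{initial}
The initial surface of Theorem \ref{main} is $\Sigma[s_0]$ for a smooth function $s_0$, and
\[
|s_0-1|_2=o(1),\qquad|\Pi s_0|_2\le C\eps,\qquad\sup_\Sigma|u|\le C\eps^q .
\]
Here $o(1)\to0$ as $\sigma\to\infty$, uniformly for fixed $C_0,\overline c,\delta$.
\end{lem}

\begin{proof}
In the first two paragraphs, constants may depend on $C_0$. After rescaling, \eqref{hyp} says that $\|\Ao\|_{L^4}\le C_0\eps$, $|\vec z_\Sigma|\le C_0\sigma^{-\delta}$ and $|x|\ge C_0/(1+C_0)$ on $\Sigma$. Integrating \eqref{gauss} and using $\int\KK\le4\pi=|\Sigma|$, we find that the constant $H$ satisfies $H^2\le4+o(1)$. By \eqref{compare}, the tensor $Z=A^e-\frac H2g^e$ is then $O(\eps)$ in $L^4$. By (A) and Morrey's inequality, $\Sigma$ is covered by graphs of a fixed size that are bounded in $C^{1,1/2}$. On each graph, \eqref{compare} turns $H=\text{const}$ into a uniformly elliptic equation $a^{ij}\partial_i\partial_jf=b$, with $a^{ij}$ and $b$ bounded in $C^{0,1/2}$. Interior Schauder estimates bound $Z$ in $C^{0,1/2}$, and interpolation gives $Z=o(1)$ in $C^{0,1/4}$.

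Willmore's inequality $\int(H^e)^2d\mu^e\ge16\pi$ now forces $|H|=2+o(1)$. So $\Sigma$ has positive Euclidean Gauss curvature, and by Hadamard's theorem it bounds a strictly convex body. For the outer normal we have $A^e=g^e+o(1)$ in $C^{0,1/4}$. The Gauss map is thus uniformly bi-Lipschitz, and the support function $s_0=r+z\cdot\theta+w$ satisfies $|\mathfrak r-g_0|_0=o(1)$. Taking the trace gives $|2(r-1)+(\Delta_0+2)w|_0=o(1)$. Hence $r=1+o(1)$ by averaging, and $|w|_2=o(1)$ by \eqref{gap}. It follows that $\vec z_\Sigma=z+o(1)$, so $z=o(1)$. This proves the first claim.

In particular $s_0$ is admissible. Since $\Pi H=0$, \eqref{gap} and \eqref{linear} give $|w|_2\le C(\eta|w|_2+\eps)$, and we absorb the first term. The bound on $u$ follows from \eqref{small}, since $H$ is constant.
\end{proof}

\section{Spectral theory}\label{spectral}

In this section $\Sigma=\Sigma[s]$ is $B$-round with $s\in C^4$, and constants may also depend on $B$. Let $\kappa=\fint_\Sigma\KK=4\pi/|\Sigma|$. From \eqref{compare}, \eqref{gauss} and \eqref{small} we get the pointwise estimates
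\begin{equation}\label{pointwise}
x-z=r\nu+O(\eps),\quad A=r^{-1}g+O(\eps),\quad u=O(\eps),\quad\KK=r^{-2}+O(\eps).
\end{equation}
In particular $\kappa=r^{-2}+O(\eps)$ and $\KK-\kappa=O(\eps)$.

\subsection{Mass and stability operator}
The stability operator of $\Sigma$ is $L=-\Delta-V$, where $V=|A|^2+\Ric(\nu,\nu)$ is bounded. We first locate the energy in $V$. The flux computation below is standard; compare \cite{MT} and \cite[Appendix A]{Nerz}.

\begin{lem}\label{potential}
On $\Sigma$ we have $\displaystyle V=3\kappa-\KK-\frac{6\kappa m}r+O(\omega+|u|)$.
\end{lem}

\begin{proof}
Let $Y$ be the vector field $x-z$. Since $\bG$ is divergence free and has trace $-\frac12\bS$, \eqref{decay} gives, for $|x|\ge\frac12$,
\[
\overline{\operatorname{div}}\big(\bG(Y,\cdot)\big)=-\tfrac12\bS+O\big(|\bG||\overline\Gamma||Y|\big)=O\big(\omega|x|^{-3-\delta}\big).
\]
We integrate between $\Sigma$ and $\{|x|=R\}$. On the outer sphere $Y=R\nu+O(R^{\frac12-\delta})$ and $\bG=O(R^{-\frac52-\delta})$, so the flux tends to $-8\pi m$ as $R\to\infty$, by \eqref{adm}. On $\Sigma$ we have $\bG(Y,\nu)=r\bG(\nu,\nu)+O(\eps^2)$. Therefore
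\[
\fint_\Sigma\bG(\nu,\nu)=-\frac{2\kappa m}r+O(\omega).
\]
By \eqref{small} and \eqref{pointwise}, $H^2=\hbar^2+2\hbar u+O(\eps^2)$ and $|\Ao|^2=O(\eps^2)$. Averaging \eqref{gauss} thus gives $\frac14\hbar^2=\kappa-2\kappa m/r+O(\omega)$. Using \eqref{gauss} once more,
\[
V=\tfrac34H^2-\KK+\tfrac12|\Ao|^2+\tfrac12\bS=\tfrac34\hbar^2-\KK+O(\omega+|u|).\qedhere
\]
\end{proof}

\subsection{An intrinsic inequality}
What remains of $L$ is the quadratic form
\[
Q(v)=\int_\Sigma\big(|\nabla v|^2+(\KK-3\kappa)v^2\big)\,d\mu .
\]
On an exactly round sphere, $Q\ge0$ on functions with zero mean. We show that a curvature perturbation of order $\eps$ costs only $\eps^2$.

\begin{lem}\label{bochner}
If $\int_\Sigma v\,d\mu=0$, then $Q(v)\ge-C\eps^2\|v\|_{L^2}^2$.
\end{lem}

\begin{proof}
Put $k=\KK-\kappa$, so that $k=O(\eps)$ and $\int k=0$. Let $v$ minimize $Q$ under the constraints $\int v=0$ and $\int v^2=1$, and let $\Lambda=Q(v)$. We may assume $\Lambda<0$, and then $\|\nabla v\|_{L^2}\le C$. Lichnerowicz's bound $\int|\nabla v|^2\ge2\min\KK$ shows that $\Lambda=O(\eps)$. Consider the tensor $T=\nabla^2v+\kappa vg$. The Euler--Lagrange equation reads
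\[
\tr T=\Delta v+2\kappa v=(k-\Lambda)v-\fint kv,
\]
so $\|\tr T\|_{L^2}\le C\eps$. Bochner's formula $\int\big((\Delta v)^2-|\nabla^2v|^2\big)=\int\KK|\nabla v|^2$ gives
\[
\int\big(|T|^2-(\tr T)^2\big)=\int\big((\kappa-k)|\nabla v|^2-2\kappa^2v^2\big),
\]
which is the identity
\[
\kappa\,Q(v)=\int\big(|T|^2-(\tr T)^2\big)+\int k\varphi,\qquad\varphi:=|\nabla v|^2+\kappa v^2 .
\]
Now $d\varphi=2T(\nabla v,\cdot)$. Since $k$ has zero mean, \eqref{sobolev} yields $|\int k\varphi|\le C\eps\|\nabla\varphi\|_{L^1}\le C\eps\|T\|_{L^2}$. Hence
\[
\kappa\Lambda\ge\|T\|_{L^2}^2-C\eps\|T\|_{L^2}-C\eps^2\ge-C\eps^2.\qedhere
\]
\end{proof}

\section{Volume preserving spacetime mean curvature flow}

\subsection{The flow and its evolution equations}
The Euclidean normal velocity of a family $\Sigma[s(t)]$ is $\partial_ts$, and $\nu\cdot\theta=\lambda$. Up to tangential motion, \eqref{flow} is therefore equivalent to
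\begin{equation}\label{scalar}
\partial_ts=-\lambda u,\qquad s(0)=s_0 .
\end{equation}
The bounds in the next lemma may depend on $\sigma$, on $s_0$ and on higher derivatives of the data. They serve only to justify differentiation, continuation and interpolation, and do not affect $\sigma_0$.

\begin{lem}\label{local}
Problem \eqref{scalar} has a unique maximal admissible solution, defined on an interval $[0,T)$. Uniformly on $[0,T)$, it is bounded in $C^{4,\gamma}(\Sp)$ for some $\gamma>0$, and in every $C^k(\Sp)$ if $q$ is an even integer. If $\sup_{t<T}|s(t)-1|_2<\eta$, then $T=\infty$.
\end{lem}

\begin{proof}
By \eqref{compare}, the quantities $\lambda$, $H$, $P$ and $d\mu$ are smooth functions of $(\theta,s,Ds,D^2s)$. Since $q\ge2$, $\HH$ is a $C^{2,\gamma}$ function of $(H,P)$ for some $\gamma\in(0,\frac14]$. So $s\mapsto-\lambda u$ is a $C^1$ map from the admissible functions in $h^2$ to $h^0$. The principal coefficient of its differential is $(H/\HH)^{q-1}\mathfrak r^{-1}g^{-1}\mathfrak r^{-1}>0$, where $g=\bg|_{\theta^\perp}$. The differential of $\hbar$ is a bounded functional on $C^2$. Thus (C) applies.

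Along the solution, \eqref{scalar} has the form $\partial_ts=\mathcal F(\theta,s,Ds,D^2s,\hbar(t))$, with $\mathcal F\in C^{2,\gamma}$ and with $\hbar$ bounded and continuous. The difference quotients of $s$ along rotations of $\Sp$ solve linear uniformly parabolic equations whose coefficients and right-hand sides are bounded in $C^{0,\gamma}$. Since $s_0$ is smooth, (B) bounds $s$ in $C^{3,\gamma}$. A second difference quotient bounds $s$ in $C^{4,\gamma}$. If $q$ is an even integer, $\mathcal F$ is smooth and we can iterate.

Under the last hypothesis, the orbit is therefore relatively compact in the set of admissible functions in $h^2$, and (C) extends the solution past any finite $T$.
\end{proof}

Set $\Sigma_t=\Sigma[s(t)]$. Extend $-u\nu$ from $\Sigma_t$ to a $C^2$ vector field $W_t$ that is constant along rays from the origin. The solution of $\partial_tF_t=W_t\circ F_t$, starting from the given immersion, parametrizes $\Sigma_t$ and solves \eqref{flow}. In this parametrization the standard variation formulas \cite{HP} give $\overline\nabla_t\nu=\nabla u$ and
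\begin{equation}\label{evolution}
\partial_t\,d\mu=-uH\,d\mu,\qquad\partial_tH=-Lu,\qquad\partial_tP=-u\tr_g(\overline\nabla_\nu\bK)-2\bK(\nu,\nabla u).
\end{equation}
The last formula comes from differentiating $P$ in \eqref{compare}.

\subsection{Preservation of roundness}

\begin{prp}\label{round}
There is $B=B(\overline c,\delta,q)$ such that $\Sigma_t$ is $B$-round for all $t\in[0,T)$.
\end{prp}

\begin{proof}
By \eqref{small}, $\lambda u=H-\hbar+O(\eps)$ in the norm $|\cdot|_0$. Apply $\Pi$ to \eqref{scalar} and use \eqref{linear}. The constants $\hbar$ and $2/r$ drop out, and we obtain
\[
\partial_tw=(\Delta_0+2)w+f,\qquad|f|_0\le C\big(\eta|w|_2+\eps\big).
\]
Take suprema over $[0,T']$ with $T'<T$. By \eqref{gap},
\[
\tfrac12\tfrac d{dt}\|w\|_{L^2}^2\le-4\|w\|_{L^2}^2+\|w\|_{L^2}\|f\|_{L^2},
\]
so $\sup\|w\|_{L^2}\le\|w(0)\|_{L^2}+\sup\|f\|_{L^2}$. Now (B) and Lemma \ref{initial} give
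\[
\sup|w|_2\le C\big(|w(0)|_2+\sup|f|_0\big)\le C\eps+C\eta\sup|w|_2,
\]
with $C$ independent of $T'$. We absorb the last term.
\end{proof}

\subsection{Evolution of $\|\HH-\hbar\|_{L^2}$ and convergence}

\begin{prp}\label{speed}
The function $y(t)=\|u\|_{L^2(\Sigma_t)}$ satisfies $y(t)\le C\eps^qe^{-5mt}$ on $[0,T)$.
\end{prp}

\begin{proof}
By Proposition \ref{round}, Section \ref{spectral} applies to each $\Sigma_t$. Differentiating $\HH^q=H^q-|P|^q$ gives
\[
\partial_t\HH=-\Upsilon Lu-\HH^{1-q}|P|^{q-2}P\,\partial_tP,\qquad\Upsilon=\big(1+|P|^q\HH^{-q}\big)^{1-\frac1q}.
\]
By \eqref{decay}, \eqref{small} and \eqref{evolution}, the term containing $\partial_tP$ is bounded by $C\eps^2(|u|+|\nabla u|)$. Since $\nabla\HH=\nabla u$, we also have $|\Upsilon-1|\le C\eps^2$ and $|\nabla\Upsilon|\le C\eps^2(1+|\nabla u|)$. As $u$ and $V$ are bounded, one integration by parts gives $|\int(\Upsilon-1)uLu|\le C\eps^2\|u\|_{H^1}^2$. The derivative of $\hbar$ does not contribute below, because $\int u=0$. Hence
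\[
\frac12\frac d{dt}y^2=\int u\,\partial_t\HH-\frac12\int Hu^3\le-\int uLu+C\eps^2\|u\|_{H^1}^2+C\int|u|^3 .
\]
By \eqref{sobolev}, $\int|u|^3\le y\|u\|_{L^4}^2\le Cy\|u\|_{H^1}^2$. We insert Lemma \ref{potential}, noting that $6\kappa/r=6r^{-3}+O(\eps)\ge\frac{11}2$, and then use $\|u\|_{H^1}^2\le Q(u)+Cy^2$:
\begin{align*}
\frac12\frac d{dt}y^2&\le-Q(u)-\tfrac{11}2my^2+C(\omega+y)\|u\|_{H^1}^2\\
&\le-\big(1-C(\omega+y)\big)Q(u)-\big(\tfrac{11}2m-C(\omega+y)\big)y^2 .
\end{align*}
Since $y=O(\eps)$ by \eqref{pointwise}, the factor in front of $Q(u)$ lies in $[0,1]$. Lemma \ref{bochner} then gives
\[
\frac d{dt}y^2\le-\big(11m-C_1(\omega+y)\big)y^2
\]
with $C_1=C_1(\overline c,\delta,q)$. Lemma \ref{initial} gives $y(0)\le C\eps^q$, so $C_1(\omega+y(0))<m$ for large $\sigma$, by \eqref{scales}. As long as $C_1(\omega+y)<m$ we have $\frac d{dt}y^2\le-10my^2$. In particular $y$ does not increase, so this condition persists on $[0,T)$.
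\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{scalar} and Proposition \ref{speed}, for $0\le t_1\le t_2<T$,
\begin{equation}\label{cauchy}
\|s(t_2)-s(t_1)\|_{L^2(\Sp)}\le C\int_{t_1}^{t_2}y\,dt\le C\frac{\eps^q}m\,e^{-5mt_1}\le C\frac{\sigma^{-\delta}}{\E}\,e^{-5mt_1}.
\end{equation}
The decomposition of $s$ is orthogonal, so $|r-1|+|z|\le C\|s-1\|_{L^2}$. Together with Proposition \ref{round}, this gives
\[
|s(t)-1|_2\le C\|s(t)-1\|_{L^2}+|w(t)|_2\le C|s_0-1|_2+C\frac{\sigma^{-\delta}}{\E}+B\eps .
\]
By Lemma \ref{initial}, the right-hand side is at most $\eta/2$ for large $\sigma$. Hence $T=\infty$, by Lemma \ref{local}.

By \eqref{cauchy}, $s(t)$ converges exponentially in $L^2$ to a function $s_\infty$. Interpolating with the bounds of Lemma \ref{local}, we find that $s(t)\to s_\infty$ in $C^4$ and $u\to0$ in $C^2$, both exponentially. So $s_\infty$ is admissible, and $\HH$ equals a constant $\hbar_\infty=2/r+O(\eps)>0$ on $\Sigma_\infty=\Sigma[s_\infty]$. This is the asserted equation.

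The fields $W_t$ decay exponentially in $C^2$ on $\{\frac12\le|x|\le2\}$. By Gronwall's lemma, the maps $F_t$ stay bounded in $C^2$ with uniformly injective differentials. Since $\partial_tF_t=W_t\circ F_t$, they converge exponentially in $C^2$ to a parametrization of $\Sigma_\infty$. If $q$ is an even integer, the same argument works in every $C^k$. Finally, $y$ is scale invariant, so Proposition \ref{speed} becomes \eqref{rate} in the original variables.
\end{proof}

\subsection{Centers of mass and the role of the energy}
The estimate of \cite[Section 4.4]{Tenan} for the barycenter follows at once.

\begin{cor}
In the original variables, $|\vec z_{\Sigma_\infty}-\vec z_\Sigma|\le C\E^{-1}\sigma^{2-\frac q2-q\delta}$. In particular, if $q>4/(1+2\delta)$ and the barycenters of a family of initial surfaces satisfying \eqref{hyp} converge as $\sigma\to\infty$, then those of the limit surfaces converge to the same point.
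\end{cor}

\begin{proof}
By \eqref{evolution}, $\frac d{dt}\vec z_{\Sigma_t}=-\fint u\big(\nu+H(x-\vec z_{\Sigma_t})\big)=O(y)$. The total displacement is thus at most $C\eps^q/m$. Undoing the scaling multiplies it by $\sigma$.
\end{proof}

We close by showing that $\sigma_0$ must depend on $\E$. This is not used in the proof of Theorem \ref{main}.

\begin{prp}\label{example}
For any $\overline c,\delta,q,C_0$ and any $\sigma\ge2$, there are a constrained data set as in Definition \ref{defaf} with $\E>0$, and a CMC-surface of area radius $\sigma$ satisfying \eqref{hyp}, such that $\Sigma_t$ is periodic and not stationary.
\end{prp}

\begin{proof}
We work on $\R^3$ in rescaled variables. Fix $\zeta\in(0,\frac1{10}]$ with $\zeta\le C_0\sigma^{-\delta}$ and $(1-\zeta)^{-1}\le1+C_0^{-1}$, and put $Jx=e_3\times x$. Consider the unit spheres with centers $z\perp e_3$, $|z|=\zeta$. On each of them $\nu=x-z$, and with $\ell:=Jx\cdot\nu=Jz\cdot\nu$ we have
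\[
x\cdot\nu=N(x):=\tfrac12(|x|^2+1-\zeta^2),\qquad\ell^2=\Theta(x):=\zeta^2|Jx|^2-\tfrac14(|x|^2+\zeta^2-1)^2 .
\]
The functions $N$ and $\Theta$ do not depend on $z$. For small $\tau>0$ let $p(\ell)=\big(2^q-(2-2\tau-\tau\ell)^q\big)^{1/q}$. This function is holomorphic and $O(\tau^{1/q})$ on the complex unit disc, so we can write $p(\ell)=a(\ell^2)+\ell\,b(\ell^2)$. Near the shell $\big||x|-1\big|\le\zeta$, where $|\Theta|<\frac12$, define
\[
\bK_{ij}=\frac{a(\Theta)}2\,\delta_{ij}-\frac{b(\Theta)}{2N}\big((Jx)_ix_j+x_i(Jx)_j\big),
\]
and extend $\bK$ to $\R^3$ with a fixed cutoff. Let $\bg_{ij}=(1+\tau\chi(|x|)/|x|)^4\delta_{ij}$, where $\chi$ is smooth, vanishes on $[0,2]$ and equals $1$ on $[3,\infty)$. The energy is $2\tau>0$. The quantities $\bK,\overline\mu,\bJ$ are supported in a fixed compact set and tend smoothly to $0$ with $\tau$. So for small $\tau$ the data satisfy Definition \ref{defaf} in the original variables, with the given $\overline c$.

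Our spheres lie in the flat region, so they are CMC and satisfy \eqref{hyp}. On each of them $P=p(\ell)$, hence $\HH=2-2\tau-\tau\ell$ and $-u=\tau Jz\cdot\nu$. The flow therefore consists of unit spheres whose center revolves according to $\dot z=\tau Jz$.
\end{proof}

\end{document}
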